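\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\begin{document}

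\title{Simple modules of maximal Gelfand--Kirillov dimension over finite dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the largest Gelfand--Kirillov dimension of a simple module over an arbitrary finite dimensional complex Lie algebra $\g$. For nonabelian $\g$ it is one less than the largest dimension of an orbit of the algebraic adjoint group on $\g^*$; for algebraic $\g$ this number is $\dim\g-\ind\g-1$. We also show that every primitive quotient of $U(\g)$ in which the radical of $\g$ is not central has a faithful simple module of dimension one less than its own.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite dimensional complex Lie algebra and $U(\g)$ its enveloping algebra. Simple $U(\g)$-modules have been classified only for a few very small $\g$, and in general they are studied through their invariants. The two basic ones are the annihilator, which is a primitive ideal, and the Gelfand--Kirillov dimension, which measures growth.

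These invariants are related. An infinite dimensional simple module $N$ with annihilator $I$ satisfies
$$\GK N\le \GK (U(\g)/I)-1.$$
If $\g$ is algebraic, Gabber's inequality \cite[Theorem 9.11]{KL} gives $\GK N\ge\frac12\GK (U(\g)/I)$, and modules attaining this lower bound are called holonomic. Highest weight modules and Harish-Chandra modules are of this kind. It is natural to ask whether the upper bound is attained too, and how large a simple $\g$-module can be.

Answers are known for special classes of algebras. Stafford \cite{St} found the first nonholonomic simple modules, for $\mathfrak{sl}_2\times\mathfrak{sl}_2$ and for the Weyl algebras. His examples attain the upper bound. They settle the question for nilpotent $\g$, whose primitive quotients are Weyl algebras. Bernstein and Lunts \cite{BL} explained these modules geometrically, and Pereira \cite{P} proved their conjecture on generic vector fields. Coutinho constructed simple $\mathcal D$-modules from simple derivations \cite{C1}, and showed that every semisimple $\g\ne\mathfrak{sl}_2$ has nonholonomic simple modules \cite{C2}. The recent paper \cite{SS} treats invariants of Weyl algebras and some rational Cherednik algebras. For solvable $\g$ that is not algebraic, McConnell \cite{Mc} showed that even the lower bound can fail.

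This paper considers arbitrary $\g$, algebraic or not. Theorem \ref{main} computes the largest dimension of a simple $\g$-module. Theorem \ref{each} shows that the upper bound is attained for every individual primitive ideal modulo which the radical of $\g$ is not central. In particular, this covers all primitive ideals of infinite codimension when $\g$ is solvable.

Our method is to localize a primitive quotient at a large commutative subalgebra stable under the adjoint group. The result resembles a ring of differential operators with noncommutative coefficients, and we divide it by a first order operator. The operator is built in three steps. Its vector field has no invariant subvarieties. Simple poles are added so that its monodromy leaves no room for submodules. Finally, a pole of high order rules out the quotients that the localization cannot see.

Several ingredients come from earlier work. The use of a simple derivation and of an element of least order goes back to \cite{St} and \cite{C1}. The structure theory in Section \ref{tools} is a version of the reductions in \cite{D1} and \cite{MR}. Producing large groups from monodromy is familiar from the inverse problem of differential Galois theory \cite{TT}. For semisimple $\g$ the main input is the theorem of \cite{P}. In that case we construct one module of the largest possible dimension, which is all that Theorem \ref{main} requires; we do not treat the remaining primitive ideals of semisimple Lie algebras one by one.

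Section 2 collects standard facts, and Section 3 states the results. Section \ref{tools} describes the localizations, and Section \ref{red} selects a convenient one. Sections \ref{nonred} and \ref{ss} construct the modules. Section \ref{orb} calculates the largest dimension of a primitive quotient.

\section{Preliminaries}

\subsection{Gelfand--Kirillov dimension}
We use three facts.
\begin{itemize}
\item[(G1)] A commutative multiplicative set of regular, locally ad-nilpotent elements is an Ore set, and localizing at it preserves $\GK$ \cite[Theorem 4.9]{KL}.
\item[(G2)] If a left ideal $L$ of $A$ contains a regular element, then $\GK A/L\le\GK A-1$ \cite[Chapters 3 and 5]{KL}. If $A$ is prime Noetherian, this applies to all essential left ideals and all nonzero ideals.
\item[(G3)] If $A$ is $\mathbb N$-filtered and $\mathrm{gr}\,A$ is commutative and finitely generated, then $\GK A$ is the Krull dimension of $\mathrm{gr}\,A$ \cite{MS}.
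\end{itemize}

\begin{lemma}\label{upper}
If $N$ is an infinite dimensional simple $\g$-module with annihilator $I$, then $\GK N\le\GK(U(\g)/I)-1$.
\end{lemma}

\begin{proof}
The prime Noetherian algebra $U(\g)/I$ has zero socle. Otherwise it would be simple Artinian, hence finite dimensional by Quillen's lemma. So its maximal left ideals are essential, and (G2) applies.
\end{proof}

\begin{lemma}\label{dim}
Let $K/k$ be a finitely generated field extension. Let $E$ be a $k$-algebra containing $K$ and generated by a finite dimensional left $K$-subspace $V\supseteq K$, with $[V,V]\subseteq V$ and $[V,K]\subseteq K$. Then $\dim_KV^n$ is a polynomial for large $n$. If $\gamma(V)$ is its degree, then
$$\GK_kE=\trdeg_kK+\gamma(V).$$
\end{lemma}

\begin{proof}
Fix a basis of $V$ containing $1$. Choose a finitely generated $k$-algebra $S$ with fraction field $K$ which contains the structure constants and is stable under brackets with the basis. Let $E_S$ be generated by $S$ and the basis. By (G1), $\GK E=\GK E_S$. The $S$-algebra $\mathrm{gr}\,E_S$ is commutative and finitely generated, with generic fibre $\bigoplus V^n/V^{n-1}$. After inverting an element of $S$ it is free over $S$. Now apply (G3).
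\end{proof}

\subsection{Primitive ideals and the adjoint group}
The \emph{algebraic adjoint group} $G$ is the smallest algebraic subgroup of $GL(\g)$ whose Lie algebra contains $\ad\g$. It is connected, $\Lie[G,G]\subseteq\ad\g$, and it preserves every ideal of $U(\g)$. Put
$$\omega(\g)=\max_{f\in\g^*}\dim G f.$$
If $\g$ is algebraic, then $\omega(\g)=\dim\g-\ind\g$ by the definition of the index. We will need the following results.
\begin{itemize}
\item[(P1)] A prime ideal $I$ of $U(\g)$ is primitive if and only if the centre of the Goldie quotient ring of $U(\g)/I$ is $\C$ \cite{D2}.
\item[(P2)] Over an algebraically closed field of characteristic zero, the centre of $\Frac U(\g)$ is a finitely generated field of transcendence degree $\dim\g-\omega(\g)$ \cite{RV}, \cite{O}.
\item[(P3)] Let $\s$ be semisimple over a field of characteristic zero. Then $\Sym\s$ is free over its invariants. The geometric fibres are integral of dimension $\dim\s-\rk\s$, and each has a dense orbit \cite{Ko}. The quotient of $U(\s)$ by a central character has finite length as a bimodule \cite{BG}.
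\end{itemize}

\section{Main theorem}

\begin{theorem}\label{main}
Let $\g$ be a nonabelian finite dimensional complex Lie algebra. The largest Gelfand--Kirillov dimension of a simple $\g$-module is $\omega(\g)-1$. If $\g$ is algebraic, it is $\dim\g-\ind\g-1$.
\end{theorem}

\begin{theorem}\label{each}
Let $I$ be a primitive ideal of $U(\g)$ which does not contain $[\g,\rad\g]$. Then there is a simple module $N$ with annihilator $I$ and
$$\GK N=\GK(U(\g)/I)-1.$$
\end{theorem}

Theorem \ref{each} is proved in Sections \ref{red} and \ref{nonred}.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{omega}, the largest dimension of a primitive quotient is $\omega(\g)$, which is at least $2$. Lemma \ref{upper} then gives the upper bound. Choose a primitive quotient $A$ of dimension $\omega(\g)$. If $\rad\g$ is not central in $A$, use Theorem \ref{each}. Otherwise $\rad\g$ acts by scalars, and $A$ is a primitive quotient of $U(\s)$ for a Levi subalgebra $\s\cong\g/\rad\g$. Then $\omega(\g)\le\dim\s-\rk\s$, and Theorem \ref{semisimple} provides the module.
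\end{proof}

\begin{remark}
The index does not determine the answer for nonalgebraic $\g$. Let $\g=\C h\ltimes\C^n$, with $h$ acting diagonally by eigenvalues whose span over $\mathbb Q$ has dimension $\rho\ge1$. Then $\dim\g-\ind\g=2$, while the largest dimension of a simple module is $\rho$.
\end{remark}

\section{Several tools}\label{tools}

Let $A$ be a primitive quotient of $U(\g)$. From now on $\g$ also denotes the sum of $\C\cdot1$ and the image of $\g$ in $A$. The group $G$ acts rationally on $A$, and $G$-stable subspaces are $\ad\g$-stable.

\subsection{Admissible subalgebras}

\begin{definition}
A subalgebra $R\subseteq A$ is \emph{admissible} if it is commutative, finitely generated and $G$-stable.
\end{definition}

\begin{lemma}\label{adm}
An admissible $R$ is a domain. Its nonzero elements are regular and locally ad-nilpotent in $A$, and $(\Frac R)^G=\C$.
\end{lemma}

\begin{proof}
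Since $G$ is connected, each minimal prime $\mathfrak p$ of $R$ is $G$-stable, so $A\mathfrak p=\mathfrak pA$. Some product of these primes is zero and $A$ is prime, so one of them is zero.

Let $0\ne s\in R$. As $[s,\g]\subseteq R$, the derivation $\ad s$ is locally nilpotent. Hence the elements of $A$ killed on the left by a power of $s$ form a two-sided ideal. It is finitely generated as a right ideal, so a single power of $s$ kills it, and it vanishes by primeness. The other side is symmetric. The last claim follows from (P1).
\end{proof}

Put $K=\Frac R$, and let $A_K$ be the localization of $A$ at $R\setminus0$. A $G$-stable $K$-subspace of $A_K$ is spanned by its intersection with $A$, so it is $\ad\g$-stable. Define
$$\LL=K\g,\qquad \LL_0=\{u\in\LL:[u,K]=0\},\qquad r=\dim_K\LL/\LL_0.$$
Then $\LL_0$ is a finite dimensional Lie algebra over $K$. Let $A_0$ be the algebra it generates. It is Noetherian, and the first paragraph of the proof above, applied inside $A_K$, shows that it is prime.

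The quotient $\LL/\LL_0$ is a space of derivations of $K$. So we can choose $x_1,\dots,x_r\in R$ and $\partial_1,\dots,\partial_r\in\LL$ with $[\partial_i,x_j]=\delta_{ij}$. Then
\begin{equation}\label{pbw}
\LL^n=\bigoplus_{|\nu|\le n}\LL_0^{\,n-|\nu|}\,\partial_1^{\nu_1}\cdots\partial_r^{\nu_r},
\end{equation}
where $\LL_0^0=K$. Indeed, reordering products shows that the right side spans, and applying the $\ad x_j$ shows that the sum is direct.

Let $Z\subseteq A_K$ be a commutative $G$-stable subalgebra, finitely generated over $K$. It is generated over $K$ by a finite dimensional $G$-stable subspace of $A$. Thus $Z$ is a localization of an admissible subalgebra, and Lemma \ref{adm} applies to it.

\subsection{Saturation}
Call $K$ \emph{saturated} if $\LL$ has no commutative $G$-stable $K$-subspace $\mathfrak b\supsetneq K$. If there is such a subspace, we may enlarge $R$ so that $K$ is replaced by $K(\mathfrak b)$. This lowers $\dim_KK\g$. After finitely many such steps we reach a saturated field, which we call a \emph{saturation} of $K$.

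For a Lie algebra $\mathfrak a$ over $K$ with a distinguished central element $1$, write $U'(\mathfrak a)$ and $\Sym'(\mathfrak a)$ for the enveloping and symmetric algebras over $K$, with this element identified with the unit. So $A_0$ is a quotient of $U'(\LL_0)$.

\begin{proposition}\label{structure}
Let $K$ be saturated. There is a reductive Lie algebra $\m=\mathfrak z\oplus\s$ over $K$, with centre $\mathfrak z\ni1$, such that
$$U'(\LL_0)=W\otimes_KU'(\m),\qquad \Sym'(\LL_0)=\overline W\otimes_K\Sym'(\m).$$
Here $W$ is a Weyl algebra over $K$ on $2w\ge0$ generators and $\overline W$ is its Poisson analogue. The two copies of $\m$ are $G$-stable and are identified equivariantly. If $w=0$, then $\m=\LL_0$.
\end{proposition}

\begin{proof}
The ideal $\n=K+[\LL_0,\rad\LL_0]$ is nilpotent and $G$-stable, and $\LL_0/\n$ is reductive. By saturation the centre of $\n$ is $K$. If $\n$ had class at least $3$, the next to last nonzero term of its lower central series would be abelian and not central, contradicting saturation. So $[\n,\n]\subseteq K$, and $\n$ generates a Weyl algebra.

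Let $\n^2\subseteq U'(\LL_0)$ be the span of products of two elements of $\n$. Every derivation of $\n$ killing $K$ is the bracket with an element of $\n^2$. So if $\LL_1$ is the centralizer of $\n$ in the Lie algebra $\LL_0+\n^2$, then $\LL_0+\n^2=\LL_1+\n^2$ and $\LL_1/K\cong\LL_0/\n$. It follows that $\LL_1=\s\oplus\mathfrak r$, a direct sum of ideals with $\s$ semisimple and $[\mathfrak r,\mathfrak r]\subseteq K$.

Let $\mathfrak z$ be the centre of $\mathfrak r$. Then $\n$ and a complement to $\mathfrak z$ in $\mathfrak r$ generate a Weyl algebra $W$ commuting with $\m=\mathfrak z\oplus\s$. The map $W\otimes U'(\m)\to U'(\LL_0)$ is onto. Both sides are domains of dimension $\dim_K\LL_0-1$ over $K$, so it is bijective.

The same construction works in $\Sym'(\LL_0)$. Symmetrization identifies the two Lie algebras $\LL_0+\n^2$ and commutes with $G$. Finally, $\mathfrak z$ and $\s$ were defined canonically, so they are $G$-stable.
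\end{proof}

\section{Reductions}\label{red}

In this section and the next, $A=U(\g)/I$ is as in Theorem \ref{each}, and $d=\GK A$.

\subsection{Reduction to $R\ne\C$}
Suppose that $\C$ is the only admissible subalgebra. Then it is saturated, and $A=A_0$ is a quotient of $W\otimes U'(\m)$. Since $\rad\g$ is not central, $w>0$. Replace $\g$ by the Lie algebra spanned in $A$ by $\m$ and the generators of $W$, and replace $G$ accordingly. The algebra $A$ is unchanged, and any one generator of $W$ now generates an admissible subalgebra.

\subsection{Reduction to $A_0$ with a smallest ideal}
Take an admissible subalgebra of the largest possible transcendence degree and pass to a saturation. Keep this $R$ and $K$ until the end of Section \ref{nonred}. As $K\ne\C$, we have $r\ge1$ by (P1).

\begin{lemma}\label{heart}
The algebra $A_0$ has a smallest nonzero ideal $H$, and $[\LL,H]\subseteq H$.
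\end{lemma}

\begin{proof}
The image $Z\subseteq A_0$ of the centre of $U'(\m)$ is commutative and $G$-stable. It is therefore a domain, and by maximality it is a finite field extension of $K$. So the image of $U'(\m)$ in $A_0$ is a quotient of $U_Z(Z\otimes_K\s)$ with a central character. By (P3) its ideals satisfy the descending chain condition. Since $W$ is central simple, so do the ideals of $A_0$. Being prime, $A_0$ has a smallest nonzero ideal. It is $G$-stable and commutes with $K$, so it is $\ad\LL$-stable.
\end{proof}

\subsection{Choice of a vector field}
A commutative ring with a derivation $\xi$ is \emph{$\xi$-simple} if it has no nonzero proper $\xi$-stable ideal. This property passes to localizations.

\begin{lemma}\label{field}
There are $\xi\in\LL/\LL_0$ and $0\ne\delta\in R$ such that $S=R[\delta^{-1}]$ is $\xi$-stable and $\xi$-simple.
\end{lemma}

\begin{proof}
Since $K^G=\C$, Rosenlicht's theorem gives an open orbit $G/G_1\subseteq\mathrm{Spec}\,R$. It maps onto the commutative group $Q_0=G/G_1[G,G]$. Let $\q_0$ be the image of $\g$ in $\Lie Q_0$. As $\Lie[G,G]\subseteq\ad\g$, the distribution spanned by $\g$ on the orbit is the full preimage of $\q_0$.

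A transcendence basis of $K$ over $\C(Q_0)$ makes $K$ algebraic over $\C(Q)$, where $Q=Q_0\times\mathbb G_m^l$. The invariant vector fields in $\q=\q_0\oplus\Lie\mathbb G_m^l$ extend to derivations of $K$, and these lie in $\LL/\LL_0$. By the minimality of $G$, no nontrivial additive or multiplicative character of $Q$ has differential vanishing on $\q$.

Write $Q=\mathbb G_a^q\times T$, with $T$ a torus and coordinates $u_1,\dots,u_q$ on the first factor. Choose $\eta_1,\dots,\eta_q\in\q$ with $\eta_i(u_j)=\delta_{ij}$. Choose $\eta_0\in\q\cap\Lie T$ such that $d\chi(\eta_0)\ne0$ for every character $\chi$ of $T$ with $d\chi(\q\cap\Lie T)\ne0$. Finally choose $\lambda_1,\dots,\lambda_q\in\C$ linearly independent over $\mathbb Q$ modulo the rational span of the numbers $d\chi(\eta_0)$. Put $\xi=\eta_0+\sum\lambda_iu_i\eta_i$. Then
$$\xi(u_i)=\lambda_iu_i,\qquad \xi(\chi)=\ell_\chi\chi,\qquad \ell_\chi=d\chi(\eta_0)+\sum_i\lambda_i\,d\chi(\eta_i)\,u_i.$$

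For $\chi\ne1$ there is no $h\in\C(u)^\times$ with $\ell_\chi=\xi(h)/h$. Indeed, $\xi(h)/h$ has degree at most zero in each $u_i$. This would force $d\chi(\eta_i)=0$ for $i\ge1$, and so $d\chi(\eta_0)$ would be a nonzero eigenvalue of $\xi$ on $\C(u)$. But these eigenvalues lie in $\sum\mathbb Z\lambda_i$.

In a nonzero $\xi$-stable ideal of $\C(u)[T]$, take an element $1+\sum_{\chi\ne1}h_\chi\chi$ with the fewest terms. Its derivative is shorter, hence zero, so all $h_\chi$ vanish. Therefore a nonzero $\xi$-stable ideal of $\Lambda=\C[u^{\pm1}][T]$ meets $\C[u]$. It then contains a monomial, because the monomials have distinct eigenvalues. So $\Lambda$ is $\xi$-simple.

Choose $\delta$ such that $S$ is $\xi$-stable and contains $\Lambda$. Since $K$ is algebraic over $\Frac\Lambda$, every nonzero ideal of $S$ meets $\Lambda$ nontrivially. Hence $S$ is $\xi$-simple.
\end{proof}

After renumbering, $\xi(x_1)\ne0$. Write $y=x_1$. Replacing $\delta$ by a multiple and rescaling $\xi$, we may assume $\xi(y)=1$. Fix a lift $a_0\in\LL$ of $\xi$.

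\section{Construction for a noncentral radical}\label{nonred}

This section completes the proof of Theorem \ref{each}. Let $B$ be the centralizer of $y$ in $A_K$. As in \eqref{pbw}, for any lift $a\in\LL$ of $\xi$,
\begin{equation}\label{B}
B=\bigoplus_\nu A_0\,\partial_2^{\nu_2}\cdots\partial_r^{\nu_r},\qquad A_K=\bigoplus_{i\ge0}Ba^i,\qquad [a,B]\subseteq B.
\end{equation}
Lemma \ref{dim}, applied to $\LL$ and to $\LL\cap B$, together with (G1), gives
\begin{equation}\label{dimB}
\GK(B\cap A)=\GK B=d-1.
\end{equation}

Take an integral curve of $\xi$ through a smooth point of $\mathrm{Spec}\,S$, parametrized by $t=y$ on a disc $\Delta$. The functions in $S$ vanishing on it form a proper $\xi$-stable ideal, which is zero. So $K$ embeds in the field of meromorphic functions on $\Delta$, or on any smaller disc, with $\xi=d/dt$. We write $\MM$ for this field on the disc under consideration.

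A differential module over $\MM$ is called \emph{trivial} if it is spanned by horizontal elements. Submodules and quotients of a trivial module are trivial, and horizontal elements of a quotient lift to horizontal elements.

\subsection{Poles with values in $\LL_0$}

\begin{lemma}\label{mono}
There is $b\in\LL_0$ such that every $K$-subspace of $A_0$ stable under $\ad(a_0+b)$ is stable under $\ad\LL_0$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m$ be a $K$-basis of $\LL_0$. Pass to a disc on which the coefficients of all $[b_i,b_j]$ and $[a_0,b_i]$ are holomorphic. The horizontal sections of $\ad a_0$ form a complex Lie algebra $\fk$ with $\MM\otimes_K\LL_0=\MM\otimes_\C\fk$. The $b_i$ become holomorphic $\fk$-valued functions whose values at any point form a basis. Choose distinct points $e_1,\dots,e_m$ so close together that $b_1(e_1),\dots,b_m(e_m)$ is a basis of $\fk$. Put
$$b=\varepsilon\sum_i\frac{b_i}{y-e_i}.$$
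The horizontal sections of $\ad(a_0+b)$ in $\MM\otimes U(\fk)$ are the solutions of
\begin{equation}\label{ode}
u'+\varepsilon\sum_i\frac{[b_i(t),u]}{t-e_i}=0.
\end{equation}

Fix a base point and simple loops around the $e_i$. Equation \eqref{ode} comes from an equation in the simply connected Lie group of $\fk$. So for small $\varepsilon$ its monodromy operators are $\exp(\ad z_i)$, with
$$z_i=-2\pi\sqrt{-1}\,\varepsilon\, b_i(e_i)+O(\varepsilon^2)\in\fk.$$
For small $\varepsilon\ne0$ the $z_i$ form a basis of $\fk$. Since the poles are simple, the eigenvalues of $\ad z_i$ on $\fk$ are those of $-2\pi\sqrt{-1}\,\varepsilon\ad b_i(e_i)$. Avoiding countably many $\varepsilon$, we may assume that no integral combination of them is a nonzero element of $2\pi\sqrt{-1}\,\mathbb Z$. Then on each term of the standard filtration of $U(\fk)$, the operator $\ad z_i$ is a polynomial in its exponential. Hence a subspace stable under monodromy is stable under $\ad\fk$.

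It suffices to prove the lemma for a finite dimensional stable subspace $E\subseteq U_K(\LL_0)$, as we may take preimages and intersect with the filtration. Near the base point, $\MM\otimes E$ is spanned by the solutions of \eqref{ode} that it contains. Let $E_0\subseteq U(\fk)$ be the space of their initial values. The subspace $E$ is defined by linear equations with coefficients in $K$, which are single valued. So $E_0$ is stable under monodromy, hence under $\ad\fk$. A solution starting in $E_0$ therefore stays in $E_0$. Thus $\MM\otimes_K E=\MM\otimes_\C E_0$, and $[\LL_0,E]\subseteq E$.
\end{proof}

Fix such a $b$, and put $a_1=a_0+b$.

\subsection{Scalar poles}

\begin{lemma}\label{res}
There are $c_2,\dots,c_r\in\C$ with the following property. Given $f_0\in K$, put
$$a=a_1+f,\qquad f=f_0+\lambda\sum_{j=2}^r\frac{x_j}{y-c_j}.$$
For all but finitely many $\lambda\in\C$, every nonzero left $K$-subspace $L\subseteq B$ stable under $\ad a$ satisfies $L\cap A_0\ne0$.
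\end{lemma}

\begin{proof}
Filter $B$ by the order in $\partial_2,\dots,\partial_r$, with terms $B^k$. Then $\mathrm{gr}\,B=A_0\otimes_K\Sym V$, where $V=(\LL\cap B)/\LL_0$. For $v\in V^*$ let $\iota_v$ be the corresponding $A_0$-linear derivation of $\mathrm{gr}\,B$. The operator $\ad a_1$ preserves the filtration. The operator $\ad f$ lowers it by one and induces $-\iota_{df}$.

Choose a finitely generated localization of $R$, stable under $\xi$ and the $\partial_j$, that contains the matrix entries of $\ad a_1$ in the basis $b_1,\dots,b_m,\partial_2,\dots,\partial_r$. Pass to a disc on which its elements are holomorphic. The products of at most $n$ basis elements satisfy a linear differential system with holomorphic coefficients. So $\MM\otimes_KB$ is trivial for $\ad a_1$. In a horizontal frame of $V^*$, the forms $dx_2,\dots,dx_r$ are holomorphic and give a basis at each point. Choose distinct $c_j$ so close together that the values $dx_j(c_j)$ form a basis. Since $dy$ vanishes on $V$,
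$$\mathrm{Res}_{t=c_j}\,df=\mathrm{Res}_{t=c_j}\,df_0+\lambda\,dx_j(c_j).$$
These residues form a basis for all but finitely many $\lambda$.

Let $k$ be minimal with $L^k=L\cap B^k\ne0$, and suppose $k\ge1$. Then $L^k$ embeds in $\mathrm{gr}^kB$, where $\ad a=\ad a_1$. Hence there is a nonzero $u\in\MM\otimes L^k$ killed by $\ad a$. Its symbol $\sigma\ne0$ is horizontal, so it has a lift $\tilde\sigma\in\MM\otimes B^k$ killed by $\ad a_1$. Let $\tau$ be the class of $u-\tilde\sigma$ in $\MM\otimes\mathrm{gr}^{k-1}B$. In horizontal frames, the equation $[a,u]=0$ gives
$$\tau'=\iota_{df}\,\sigma.$$
The derivative of a meromorphic function has no residues, and $\sigma$ is constant. So $\iota_v\sigma=0$ for every residue $v$ of $df$, hence for all $v$. This is impossible for a nonzero element of degree $k\ge1$.
\end{proof}

\subsection{A pole of high order}
Replace $\delta$ by a multiple so that $a_1\in S\g$ and all $y-c_j$ are units of $S$. Choose $p\ge2$ so large that $\delta^{p-2}a_1$ and all $\delta^{p-2}x_j/(y-c_j)$ lie in $R\g$. Let $a$ be given by Lemma \ref{res} with $f_0=\delta^{-p}$. Then
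$$\alpha:=\delta^pa\in1+\delta^2R\g\subseteq A.$$

\begin{lemma}\label{inj}
The element $\alpha$ acts injectively on every $A$-module $E$ which is torsion over $R$.
\end{lemma}

\begin{proof}
Let $\alpha v=0$, and let $\bar v$ be the image of $v$ in $E[\delta^{-1}]$. Then $a\bar v=0$. If $s\in S$ kills $\bar v$, so does $\xi(s)=[a,s]$. The annihilator of $\bar v$ in $S$ is thus a nonzero $\xi$-stable ideal, and $\bar v=0$.

So $v$ lies in $E_k=\{e\in E:\delta^ke=0\}$ for some $k$. We have $RE_k\subseteq E_k$ and $\g E_k\subseteq E_{k+1}$. Therefore $(\alpha-1)E_k\subseteq E_{k-1}$ for $k\geq 1$, and $v=0$.
\end{proof}

\subsection{The simple module}
By Lemma \ref{heart}, $J_K=A_KH=HA_K$ is an ideal of $A_K$.

\begin{lemma}\label{simple}
The $A_K$-module $M=J_K/J_Ka$ is simple.
\end{lemma}

\begin{proof}
By \eqref{B}, $J_K=\bigoplus_iBHa^i$. So $M$ is identified with $BH\ne0$, with $B$ acting by left multiplication and $a$ acting by $\ad a$. Let $L$ be a nonzero submodule. By Lemma \ref{res}, $L\cap A_0$ is a nonzero left ideal of $A_0$. It is stable under $\ad a$, which agrees with $\ad a_1$ on $A_0$. By Lemma \ref{mono} it is stable under $\ad\LL_0$, so it is a two-sided ideal. Hence it contains $H$, and $L=BH$.
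\end{proof}

\begin{proof}[Proof of Theorem \ref{each}]
Put $J=J_K\cap A$. The module $J/J\alpha$ is finitely generated, and it is nonzero because its localization is $M$. Let $N$ be a simple quotient, and let $\varphi:J\to N$ be the projection.

Suppose that some $0\ne s\in R$ kills a nonzero vector of $N$. Then $s$ acts locally nilpotently on $N$. Make $\Hom_A(J,N)$ a left $A$-module by $(z\psi)(u)=\psi(uz)$. For $u\in J$,
$$us^k=\sum_j(-1)^j\binom kj s^{k-j}(\ad s)^j(u),$$
and the number of nonzero terms is bounded independently of $k$. As $J$ is a finitely generated left ideal, each $\psi\in\Hom_A(J,N)$ is killed by a power of $s$. But $\varphi\ne0$ and $\alpha\varphi=0$, which contradicts Lemma \ref{inj}.

So $N$ is torsion free over $R$. Its localization is a nonzero quotient of $M$, hence equals $M$ by Lemma \ref{simple}. Thus $N\subseteq BH$ and $KN=BH$.

The ideal $H$ of the prime Noetherian ring $A_0$ contains a regular element $h$. Multiplying by an element of $R$, we may assume $h\in N$. Passing to $\mathrm{gr}\,B$ shows that $h$ is regular in $B$. So $N$ contains the free $(B\cap A)$-module generated by $h$, and $\GK N\ge d-1$ by \eqref{dimB}.

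The module $N$ is infinite dimensional, since $R\ne\C$. If it had a nonzero annihilator in $A$, then (G2) and Lemma \ref{upper} would give $\GK N\le d-2$. So $N$ is faithful, and $\GK N=d-1$ by Lemma \ref{upper}.
\end{proof}

\section{Construction for semisimple Lie algebras}\label{ss}

\begin{theorem}\label{semisimple}
A nonzero complex semisimple Lie algebra $\s$ has a simple module of Gelfand--Kirillov dimension $\dim\s-\rk\s-1$.
\end{theorem}

\begin{proof}
Let $X$ be the flag variety and $n=\dim X$, so that $\dim\s-\rk\s=2n$. For $n=1$ take a simple Verma module. Assume $n\ge2$.

We use \cite[Theorem 1]{P} in the following form. Let $\mathcal E$ be a sufficiently high power of an ample line bundle, let $\sigma$ be a very general section of $TX\otimes\mathcal E$, and let $Y\subset T^*X$ be the hypersurface $\sigma=0$. Then the zero set $\Sigma\subset X$ of $\sigma$ is finite. Moreover, every proper irreducible conic subvariety of $Y$ invariant under its characteristic foliation lies in the zero section or in a fibre over $\Sigma$.

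The hypersurface $Y$ is irreducible and determines $\sigma$ up to a scalar. The moment map $\mu:T^*X\to\s^*$ is birational onto its image, so it contracts only finitely many hypersurfaces. We may therefore assume $\dim\mu(Y)=2n-1$.

Let $\mathcal D_\lambda$ be the sheaf of twisted differential operators for a regular dominant weight $\lambda$ whose twisting class in $H^2(X,\C)$ is not rational. Since $H^1(X,\mathcal E)=0$, the section $\sigma$ lifts to a first order operator $\Theta\in H^0(X,\mathcal E\otimes\mathcal D_\lambda)$.

Near $x\in\Sigma$, this operator is the sum of a function and a vector field vanishing at $x$. It preserves the order filtration of the delta function module at $x$, whose terms are finite dimensional. Adding a function $g$ shifts all its eigenvalues there by $g(x)$. So after adding a very general section of $\mathcal E$, we may assume that $\Theta$ is injective on each of these modules.

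Let $\mathcal N$ be a simple quotient of $\mathcal D_\lambda/\mathcal D_\lambda\mathcal E^{-1}\Theta$. Its characteristic variety lies in $Y$. Its components are involutive \cite{HTT}, so they have dimension at least $n$ and are invariant under the characteristic foliation.

Suppose this variety is not $Y$. Then each component is the zero section or a fibre over $\Sigma$. If the zero section occurs, $\mathcal N$ is a nonzero vector bundle on $X\setminus\Sigma$. A multiple of the twisting class is then its first Chern class in $H^2(X\setminus\Sigma)=H^2(X)$, contrary to the choice of $\lambda$. If it does not occur, $\mathcal N$ is a delta function module at a point of $\Sigma$, with a generator killed by $\Theta$. This was also excluded.

So the characteristic variety is $Y$. By \cite{BB}, $N=\Gamma(X,\mathcal N)$ is a simple $\s$-module that generates $\mathcal N$. A good filtration of $N$ induces one of $\mathcal N$, so the associated variety of $N$ contains $\mu(Y)$. Hence $\GK N\ge2n-1$, and Lemma \ref{upper} gives equality.
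\end{proof}

\section{Calculation of the largest primitive quotient}\label{orb}

The next statement is what the orbit method predicts. We prove it because we need it for all $\g$, including nonalgebraic ones.

\begin{proposition}\label{omega}
The largest Gelfand--Kirillov dimension of a primitive quotient of $U(\g)$ is $\omega(\g)$.
\end{proposition}

\begin{proof}
Let $A$ be a primitive quotient. Use the notation of Section \ref{tools}, now with $K$ a saturation of $\C$. Let $Z\subseteq A_0$ be the image of the centre of $U'(\m)$. It is a domain with $(\Frac Z)^G=\C$. By Lemma \ref{dim}, \eqref{pbw}, Proposition \ref{structure} and (P3),
$$\GK A\le e:=\trdeg_\C Z+r+2w+\dim_K\s-\rk\s.$$
We will find an orbit of dimension $e$.

Consider the Poisson algebra $P=\Sym'(\LL)=\Sym'(\LL_0)[\partial_1,\dots,\partial_r]$. The Duflo isomorphism is canonical, so it gives a $G$-equivariant surjection $\Sym'(\m)^\m\to Z$. Let $\mathfrak p$ be its kernel. By Proposition \ref{structure} and (P3), $P/\mathfrak pP$ is a domain of transcendence degree $e$ over $\C$. The ideal $\mathfrak p$ is $G$-stable and Poisson commutes with $K$. So the field $F=\Frac(P/\mathfrak pP)$ inherits the bracket and the action of $G$.

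Each step of the saturation adjoined to a field $K'$ a subspace of $K'\g$. By induction, the subfield of $F$ generated by $\g$ contains $K$, and so it equals $F$. Thus $F$ is the function field of a $G$-stable subvariety of $\g^*$ of dimension $e$.

An element of $F^G$ Poisson commutes with $\g$, hence with all of $F$. As it commutes with the $x_j$ and with $\overline W$, it involves neither the $\partial_j$ nor the generators of $\overline W$. As it commutes with $\s$, it lies in $\Frac Z$ by (P3). So $F^G=\C$, and the subvariety has a dense orbit by Rosenlicht's theorem. This proves $\GK A\le\omega(\g)$.

For the converse, choose a form $\g_k$ of $\g$ over a countable algebraically closed subfield $k\subset\C$. Let $D=\Frac U(\g_k)$, let $E$ be its centre, and let $U_E=E\cdot U(\g_k)\subseteq D$. By Lemma \ref{dim} and (P2),
$$\dim\g\le\GK_kU_E=\dim\g-\omega(\g)+\GK_EU_E.$$
Embed $E$ in $\C$ over $k$. Then $A=\C\otimes_EU_E$ is a quotient of $U(\g)$ of dimension at least $\omega(\g)$. It embeds in its Ore localization $\C\otimes_ED$, which is a simple Noetherian ring with centre $\C$. So $A$ is prime and its Goldie quotient ring has centre $\C$. By (P1), $A$ is primitive.
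\end{proof}

\end{document}
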